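\documentclass[12pt,onecolumn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\plog}{\operatorname{polylog}}
\begin{document}

\begin{center}
{\bf\Large A note on the parallel time needed for reliable chaotic simulations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract} {\em\small Liao (2014) defended the reliability of chaotic
simulations by pointing to a convergent solution of the Lorenz equation on
$[0,10000]$, obtained on 1200 CPUs. On $[0,T]$ the method behind it has about
$T^2$ consecutive stages, and every method that takes bounded time-steps one
after another has at least of order $T$. However, we prove that for every $T$
and every prescribed initial value the true solution can be computed on $[0,T]$,
with guaranteed error $10^{-T}$, in parallel time $O(T/\log T)$ and with $T^3$
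operations up to logarithmic factors. A record of $O(T\log T)$ bits allows the
result to be confirmed in polylogarithmic time. We also prove that the order
$T/\log T$ is optimal among methods that use polynomially many evaluations of
the step map per round and remain reliable under small smooth perturbations of
it. So chaos permits a logarithmic speed-up in time and, for such methods, no
more.}

\vspace{0.4cm}

The equations of Lorenz \cite{Lorenz1963},
\[
\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-bz,
\]
with $\sigma=10$, $r=28$, $b=8/3$, are the standard example of sensitive
dependence on initial data. Tucker \cite{Tucker} proved that they have a strange
attractor. Since numerical errors are amplified in the same way as errors in the
data, Yao and Hughes \cite{Yao} doubted that a computed chaotic trajectory says
anything about the differential equation. Lorenz \cite{Lorenz2008} replied that
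approximations can converge on any finite interval, although confirming this on
a long one may be impractical.

Liao \cite{Liao2009,Liao2014} supported Lorenz's view with the Clean Numerical
Simulation (CNS), a Taylor method whose order and number of digits both grow in
proportion to $T$. Liao and Wang \cite{LiaoWang} reached $T=10000$ with order
3500 and 4180 digits, and Hristov et al.\ \cite{Hristov} reached $T=11000$ with
variable steps. Each computation took more than nine days on a parallel machine
and was checked by a second, larger one. Kehlet and Logg \cite{Kehlet} used
finite elements to reach $T=1000$. In the CNS the Taylor coefficients within a
step are found one after another. There are therefore of order $T^2$ consecutive
stages, however many processors are used, and about $T^4$ bit operations.
Polynomial-time algorithms with rigorous error bounds are known \cite{Pouly}, and
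fast arithmetic of power series \cite{BrentKung,Bostan} reduces the operations to
$T^3\plog T$, where $\plog T$ means $(\log T)^{O(1)}$. But these methods still
need at least of order $T$ consecutive steps.

Attempts to remove this last obstacle have had to change the problem. Machta
\cite{Machta} samples pseudo-trajectories of the quadratic map in parallel.
Vargas et al.\ \cite{Vargas} observe that the convergence of multigrid in time
depends at least linearly on $T$ for chaotic systems, and obtain good scaling by
releasing the initial condition. Gonzalez et al.\ \cite{Gonzalez} and Lu et al.\
\cite{Lu} prove that the least-squares formulation of a chaotic initial value
problem is exponentially ill-conditioned. For the exact evaluation of nonlinear
rational recurrences by arithmetic operations, Kung \cite{Kung} proved that
parallelism gains only a constant factor. We know of no earlier method that
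computes a chaotic solution with a {\em prescribed} initial value in parallel
time $o(T)$.

We use the usual parallel random access machine with concurrent reads and
exclusive writes \cite{JaJa}. Words have $O(\log T)$ bits, and an arithmetic
operation on words or a memory access takes one step. {\em Time} is the number
of parallel steps, and {\em work} is the total number of operations. Let $f$ be a
polynomial vector field on $\mathbb R^d$ with rational coefficients, let $\Phi_t$
be its flow, and let $R$ be a positive integer such that
\begin{equation}\label{diss}
\langle x,f(x)\rangle<0\qquad\text{for } |x|\ge R .
\end{equation}
Put $B=\{|x|\le R\}$. In the coordinates $(x,y,w)$ with $w=z-\sigma-r$, the
Lorenz equation gives the inner product
$-\sigma x^2-y^2-bw^2-b(\sigma+r)w$. So (\ref{diss}) holds for all positive
parameters and all large $R$, and any initial value is covered.

\begin{theorem}\label{T1}
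Assume (\ref{diss}). There is a deterministic algorithm which, given an integer
$T\ge2$ and the first $O(T)$ binary digits of a point $x_0\in B$, returns a
piecewise polynomial $X$ with
\[
|X(t)-\Phi_t(x_0)|\le10^{-T}\qquad(0\le t\le T),
\]
in time $O(T/\log T)$ and with work $T^3\plog T$. The constants depend only on
$f$ and $R$.
\end{theorem}

The error bound holds a priori, so no second simulation is needed. If someone
else wishes to confirm the result, this can be done much faster.

\begin{corollary}
The algorithm can write a record of $O(T\log T)$ bits with the following
property. Given $T$, $x_0$ and a claimed record, a checker running in time
$\plog T$ with work $T^3\plog T$ either rejects or reproduces $X$, and it never
rejects the true record.
\end{corollary}

To say in what sense $T/\log T$ is optimal, take the Lorenz equation with the
classical parameters. Fix a step $h>0$, an integer $k\ge2$ and a sufficiently
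small $\varepsilon>0$, and let $T=Nh$. Call a sequence of smooth maps
$G_0,\dots,G_{N-1}$ of $\mathbb R^3$ {\em admissible} if
$\|G_j-\Phi_h\|_{C^k}\le\varepsilon$ for all $j$. Its orbit is
$x_{j+1}=G_j(x_j)$. A {\em method} knows $x_0$ and $\Phi_h$, and learns about the
$G_j$ in rounds. In each round it submits at most $P$ pairs $(j,y)$ and receives
$G_j(y)$ together with all derivatives of $G_j$ at $y$. All other computation is
free. This describes parallel-in-time schemes, such as parareal or multiple
shooting, that use the fine propagator only by evaluating it.

\begin{theorem}\label{T2}
Let $P\ge N\ge2$.

(a) A deterministic method with $O(1+N/\log P)$ rounds finds $x_1,\dots,x_N$ to
within $10^{-T}$, for every $x_0\in B$ and every admissible sequence.

(b) There are $x_0\in B$ and $\alpha,c>0$, independent of $N$ and $P$, with the
following property. If a method, possibly randomized, finds $x_N$ to within
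$\alpha$ with probability at least $2/3$ for every admissible sequence, then it
uses at least $cN/\log P-1$ rounds in the worst case.
\end{theorem}

For $N\le P\le N^{O(1)}$ both bounds have order $T/\log T$.

The idea of the algorithm is that a stretch of length $n$ depends, to the
accuracy needed, on only $O(n)$ digits of its starting point. Short stretches can
thus be computed cheaply, and the missing digits can be restored afterwards, in
parallel over the whole stretch. The ingredients have precedents. The recursion
on leading digits is modelled on Sch\"onhage's algorithm for continued fractions
\cite{Schonhage}. Newton's method across time-steps is due to Bellen and Zennaro
\cite{Bellen}, and integrating in advance from many possible starting points to
Nievergelt \cite{Nievergelt}. The closest analogue of our time bound is the
$O(n/\log n)$ algorithm of Chor and Goldreich \cite{Chor} for greatest common
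divisors. What is new here is a combination that keeps Newton's method inside its
exponentially small region of convergence at a constant average cost per step,
together with the matching lower bound.

We first describe the recursion for general maps. Let $A\ge\max(16,d)$ be a power
of two, and let $F_0,F_1,\dots$ be $C^2$ maps which satisfy on $B$
\begin{equation}\label{hyp}
|F_j|\le R-1/A,\qquad \|DF_j\|\le A/4,\qquad \|D^2F_j\|\le A/4 .
\end{equation}
Numbers are written in base $A$. Let $[y]_p$ be $y$ with each coordinate cut off
towards zero after $p+1$ fractional digits. Then $|y-[y]_p|\le A^{-p}$ and
$|[y]_p|\le|y|$, and $[[y]_p]_q=[y]_q$ for $q\le p$.

Fix an integer $n_0\ge1$. For $n=2^in_0$ and $u\in B$, the procedure
$\mathrm{Solve}(n,u)$ approximates the orbit $x_0=u$, $x_{j+1}=F_j(x_j)$,
$0\le j<n$. Put $\theta=A^{-10n}$. To {\em evaluate} at $y_j$ means to obtain, by
a fixed rule, $v_j$ and $J_j$ with
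\[
|v_j-F_j(y_j)|\le\theta,\qquad \|J_j-DF_j(y_j)\|\le\theta .
\]
\begin{enumerate}
\item If $n=n_0$, put $y_0=[u]_{10n}$. For $j=0,\dots,n-1$ in turn, evaluate at
$y_j$ and put $y_{j+1}=[v_j]_{10n}$.
\item If $n=2m>n_0$, obtain $y_0,\dots,y_m$ from $\mathrm{Solve}(m,u)$. Obtain
$y_{m+1},\dots,y_n$ from $\mathrm{Solve}(m,y_m)$, applied to the maps
$F_m,\dots,F_{n-1}$. Then make the following {\em correction} twice: evaluate at
$y_0,\dots,y_{n-1}$ simultaneously, solve exactly the linear recurrence
\begin{equation}\label{newton}
z_0=[u]_{10n},\qquad z_{j+1}=v_j+J_j(z_j-y_j),
\end{equation}
and replace every $y_j$ by $[z_j]_{10n}$.
\end{enumerate}
By induction, the result depends on $u$ only through $[u]_{10n}$.

\begin{lemma}\label{L1}
All points $y_j$ that occur lie in $B$, and $\mathrm{Solve}(n,u)$ returns points
with $|y_j-x_j|\le A^{-8n}$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
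The point $y_0$ is a truncation of $u$, so it lies in $B$. For $j\ge1$ we have
$|x_j|\le R-1/A$, so $y_j\in B$ whenever its error is at most $1/A$. This will be
the case at every stage.

If $n=n_0$, the errors satisfy $e_0\le\theta$ and
$e_{j+1}\le(A/4)e_j+2\theta$. Hence $e_j\le A^j\theta\le A^{-9n}$.

Next consider a correction applied to points with errors at most $e$, where
$\theta\le e^2\le1$. For $E_j=z_j-x_j$, (\ref{newton}) gives
\begin{align*}
E_{j+1}={}&J_jE_j+\big(v_j-F_j(y_j)\big)+\big(J_j-DF_j(y_j)\big)(x_j-y_j)\\
&+\big(F_j(y_j)+DF_j(y_j)(x_j-y_j)-F_j(x_j)\big).
\end{align*}
Since $B$ is convex, Taylor's formula yields
\[
|E_{j+1}|\le(A/4+1)|E_j|+(A/8+2)e^2 .
\]
We have $|E_0|\le e^2$. If $|E_j|\le A^je^2$, then
$|E_{j+1}|\le(3A/8+3)A^je^2\le\frac9{16}A^{j+1}e^2$. The truncation leaves $z_0$
unchanged and adds at most $e^2$ to the other errors. So a correction replaces
the error bound $e$ by $A^ne^2$.

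Finally let $n=2m$. By induction the first half has errors at most $A^{-8m}$. The
second half is within $A^{-8m}$ of the orbit of $y_m$, and that orbit is within
$A^mA^{-8m}$ of the orbit of $x_m$. Thus all errors are at most
$2A^{-7m}\le A^{-3n}$. The first correction reduces this to $A^{-5n}$ and the
second to $A^{-9n}$. In both cases $\theta\le e^2$ holds.
\end{proof}

To apply Lemma \ref{L1} we must evaluate the flow. Let $B^+=\{|x|\le R+1\}$. Let
$\Lambda\ge1$ bound $|f|$ and $\|Df\|$ at all complex points within distance 1 of
$B^+$. For the proof of Theorem \ref{T1}, fix a power of two $h$ with
$2h\Lambda<1$. By (\ref{diss}) both balls are forward invariant, and $\Phi_h$ maps
each into its interior. Hence there is $\gamma>0$ such that, for all $t\ge h$,
$\Phi_t$ maps each ball into the concentric ball whose radius is smaller by
$\gamma$. The next lemma is a fixed-point version of the Newton iteration for
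power series \cite{BrentKung,Bostan}.

\begin{lemma}\label{L2}
Let $1\le\ell\le p$ and $p\ge2$, and let $y\in B^+$ have $O(p)$ bits. One can
compute $\Phi_{\ell h}(y)$, $D\Phi_{\ell h}(y)$, and a piecewise polynomial
approximation of $\Phi_t(y)$ on $[0,\ell h]$, all with error at most $2^{-p}$, in
time $\ell\plog p$ and with work $\ell p^2\plog p$.
\end{lemma}

\begin{proof}
First let $\ell=1$. Put $g=hf$, $w(s)=\Phi_{hs}(y)$, $Y(s)=D\Phi_{hs}(y)$ and
$Z=Y^{-1}$. Then $w'=g(w)$, $Y'=Dg(w)Y$ and $Z'=-ZDg(w)$. By the choice of $h$,
these functions are holomorphic and uniformly bounded for $|s|\le2$. Their $i$th
Taylor coefficients are therefore $O(2^{-i})$, and it suffices to find the first
$M=p+O(1)$ of them.

Let a subscript $m$ denote truncation modulo $s^m$, so that $w_1=y$ and
$Y_1=Z_1=I$. Modulo $s^{2m}$ we have
\begin{align*}
w_{2m}&\equiv w_m+Y_m\int_0^sZ_m\,\big(g(w_m)-w_m'\big),\\
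Y_{2m}&\equiv Y_m+Y_m\int_0^sZ_m\,\big(Dg(w_{2m})Y_m-Y_m'\big),\\
Z_{2m}&\equiv Z_m\,(2I-Y_{2m}Z_m).
\end{align*}
Indeed, $\delta=w-w_m$ satisfies
$\delta'=Dg(w)\delta+(g(w_m)-w_m')+O(s^{2m})$, and the bracket is $O(s^{m-1})$.
Variation of constants gives the first formula with $Y,Z$ in place of $Y_m,Z_m$,
and this replacement changes the result by $O(s^{2m})$. The second formula follows
in the same way. The third follows from $Z-2Z_m+Z_mYZ_m=(Z-Z_m)Y(Z-Z_m)$.

So $O(\log M)$ sums, products, derivatives, integrals and truncations of
polynomials of degree $O(M)$ suffice. Measure a polynomial by the sum of the
norms of its coefficients. All truncations of $w,Y,Z$ have bounded norm, so all
exact intermediate results have norm $M^{O(1)}$. Each operation therefore
multiplies errors, as long as they are at most 1, by at most $M^{O(1)}$. It
follows that rounding to $p+O(\log^2p)$ bits is enough. A product of two such
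polynomials reduces, by packing the coefficients, to $O(1)$ products of integers
with $O(p^2)$ bits. The Sch\"onhage--Strassen algorithm \cite{SS} computes these
in time $\plog p$ with work $p^2\plog p$. The other operations act on each
coefficient separately and cost no more.

For general $\ell$, make $\ell$ such steps with error $2^{-p-C\ell}$ and multiply
the Jacobians. The margin $\gamma$ keeps the computed points in $B^+$. Each step
amplifies the errors by at most a constant, so a large constant $C$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We apply the recursion with $n_0=1$ to the long step $F=\Phi_{\ell h}$, where
$\ell$ will have order $\log T$. By Gronwall's inequality, a solution that starts
at a complex point within $e^{-\Lambda\ell h}$ of $y\in B^+$ stays within distance
1 of $\Phi_t(y)$ for $0\le t\le\ell h$. So $F$ is holomorphic and bounded by $R+2$
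on that complex ball. By Cauchy's estimates there is an integer $\kappa$,
depending only on $f$ and $R$, such that for every $\ell\ge1$ the base
$A=2^{\kappa\ell}$ has these properties:
\begin{itemize}
\item $A\ge\max(16,d,10^{\ell h},e^{\Lambda\ell h})$, and $F$ satisfies
(\ref{hyp});
\item each entry $H$ of $F$ or $DF$ is holomorphic and bounded by $A$ on the
polydisc of radius $1/A$ about any point of $B^+$.
\end{itemize}
Take $\ell=\lfloor\log_2T/(3d\kappa)\rfloor$. We may assume $\ell\ge1$, since
Lemma \ref{L2} handles bounded $T$. Then $A^{3d}\le T$, and a digit fits in a
word. Let $n_*$ be the least power of two with $n_*\ell h\ge T$. Then
$n_*=\Theta(T/\log T)$ and $n_*\log A=\Theta(T)$. We run
$\mathrm{Solve}(n_*,x_0)$, which reads $O(T)$ bits of $x_0$. For each power of two
$n\le n_*$ there are $n_*/n$ calls of length $n$, and we bound the cost of each
apart from its subcalls.

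{\em Long calls.} The $n$ evaluations in a correction are made simultaneously by
Lemma \ref{L2}, with $p=O(n\log A)$. Solving (\ref{newton}) means composing $n$
affine maps and keeping all partial compositions. The parallel prefix algorithm
\cite{Ladner} does this with $O(n)$ compositions in $O(\log 2n)$ layers. The data
have $O(n)$ digits, so in exact arithmetic every number has $O(n^2)$ digits. With
fast multiplication, a call takes time $O((\log T)^{c_0})$, for a fixed integer
$c_0$, and work $n^3\plog T$. We use this procedure when
$n>n_1:=\lceil\log_2T\rceil^{c_0}$.

{\em A table.} For $n\le n_1$ we evaluate from a table made once at the start.
For $y\in B$ put $\xi=[y]_2\in B$. There are $O(A^{3d})=O(T)$ possible centres
$\xi$. For a multi-index $\beta$, the Taylor coefficient $H_\beta(\xi)$ of an
entry $H$ is at most $A^{1+|\beta|}$ in modulus. Since $|y-\xi|\le A^{-2}$, the
terms of total degree $i$ contribute at most $(i+1)^dA^{1-i}$ to $H(y)$. So, for
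a suitable constant $C$, the coefficients of degree at most $Cn$, read to $Cn$
fractional digits, give $F(y)$ and $DF(y)$ to within $A^{-10n}$. We store them for
all centres, up to degree $D=Cn_1$ and with error at most $A^{-D}$.

To compute them, use forward differences with step $\eta=A^{-C'D}$. The quotient
$\Delta_\eta^\beta H(\xi)/(\beta!\,\eta^{|\beta|})$ is an average of $H_\beta$ over
the box $\xi+\prod_i[0,\eta\beta_i]\subset B^+$. By Cauchy's estimates it differs
from $H_\beta(\xi)$ by at most $\eta(D+1)^2A^{D+2}$. Values of $H$ with error
$2^{-D}\eta^{D+1}$ change the quotient by at most $\eta$. Hence a large constant
$C'$ gives the required accuracy. All these numbers have $\plog T$ bits, so by
Lemma \ref{L2} one processor finds one coefficient in time $\plog T$. The whole
table takes time $\plog T$ and work $T\plog T$.

{\em Short calls.} Numbers with $q\le T$ digits can be added and multiplied in time
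$O(\log2q)$ with work $q^{O(1)}$: multiply all pairs of digits, sum each column
along a binary tree, and resolve the carries by parallel prefix. The address of a
table entry comes from the leading digits of $y$ in $O(1)$ steps. In a call of
length $n\le n_1$, each Taylor polynomial has degree $O(n)$ and coefficients of
$O(n)$ digits. Evaluate it exactly, using repeated squaring for the powers and a
binary tree for the sum, and keep $O(n)$ digits of the result. Then solve
(\ref{newton}) by parallel prefix. This makes $O(\log2n)$ layers of operations on
numbers with $O(n^2)$ digits. So the call takes time $O(\log^22n)$ and work
$n^{O(1)}$. The essential point is that this time does not depend on $T$.

{\em Total cost.} Summing over powers of two $n$, the time of the recursion is at
most a constant times
\[
\sum_{n\le n_1}\frac{n_*}{n}\log^22n+\sum_{n>n_1}\frac{n_*}{n}(\log T)^{c_0}
=O(n_*)=O(T/\log T).
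\]
Its work is at most $n_*\plog T+\sum_{n\le n_*}n_*n^2\plog T\le T^3\plog T$.

By Lemma \ref{L1}, $|y_j-\Phi_{j\ell h}(x_0)|\le A^{-8n_*}$ for all $j$. Finally,
apply Lemma \ref{L2} with error $A^{-8n_*}$ to all the $y_j$ simultaneously. This
gives $X$ in time $\plog T$ and with work $T^3\plog T$. On a long step the flow
has Lipschitz constant at most $A$, so the error of $X$ is at most
$(A+1)A^{-8n_*}\le A^{-n_*}\le10^{-T}$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Record $[u]_{10n}$ for every call $\mathrm{Solve}(n,u)$. This takes
$O(n_*\log A)=O(T)$ bits for each of the $O(\log T)$ lengths $n$. The checker
builds the table and tests that all recorded points lie in $B$. It then treats the
lengths $n=1,2,4,\dots$ in turn, handling all calls of one length simultaneously.
A call of length 1 is simply executed. For a longer call it tests two things: the
record of the first subcall must be the truncation of the call's own record, and
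the record of the second subcall must be the truncation of the last point returned
by the first. It rejects if a test fails, and otherwise makes the two corrections.

By induction, each call that passes returns exactly what $\mathrm{Solve}$ returns
for its recorded input. The checker finally compares the record of the longest
call with $[x_0]_{10n_*}$ and computes $X$. Each length takes time $\plog T$, and
the work is bounded as before.
\end{proof}

The same recursion gives the upper bound in Theorem \ref{T2}. From now on $h$ is
the step in that theorem.

\begin{proof}[Proof of Theorem \ref{T2}(a)]
The compact set $\Phi_h(B)$ lies in the interior of $B$. So for small
$\varepsilon$ all admissible maps satisfy (\ref{hyp}) with one constant
$A\ge10^h$. If $P$ is bounded, so is $N$, and stepping suffices. Otherwise put
$n_0=\lfloor c_1\log P\rfloor$. Choose $c_1>0$ so small that $n_0$ times the
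number of points $[y]_{10n_0}$, $y\in B$, is at most $P$. A call of length $n_0$
then takes one round, in which we ask for each of its $n_0$ maps at all these
points. A correction also takes one round, because $N\le P$.

Extend the sequence by copies of the known map $\Phi_h$ to the least length
$n=2^in_0\ge N$. The number of rounds is at most $3\cdot2^i\le3(1+2N/n_0)$. By
Lemma \ref{L1} the error is at most $A^{-8n}\le10^{-T}$.
\end{proof}

The lower bound rests on the chaotic structure of the attractor. By Tucker's
theorem \cite{Tucker} the classical Lorenz attractor is singular-hyperbolic (see
also \cite{APPV}). Every such attractor contains a nontrivial homoclinic class
\cite{Arbieto}, that is, a hyperbolic periodic orbit with a transverse homoclinic
orbit. The Smale--Birkhoff theorem \cite{Katok} then gives a horseshoe. Precisely,
let $S$ be the shift on $\Omega=\{0,1\}^{\mathbb Z}$. There are an injection $\pi$
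of $\Omega$ into a disc transverse to the flow and a positive function $\tau$ on
$\Omega$, both H\"older continuous, with
$\Phi_{\tau(\omega)}\pi(\omega)=\pi(S\omega)$. Let $K$ be the union of the orbits
of the points $\pi(\omega)$. It is a compact invariant subset of $B$.

\begin{lemma}\label{L3}
There are $a,\mu,C_0>0$ and a map $x\mapsto x^*$ of $K$ into itself such that
\[
|x-x^*|\ge a,\qquad|\Phi_{-t}(x)-\Phi_{-t}(x^*)|\le C_0e^{-\mu t}\quad(t\ge0).
\]
\end{lemma}

\begin{proof}
Write $x=\Phi_s\pi(\omega)$ with $0\le s\le\tau(\omega)$. Let $\omega'$ be $\omega$
with the symbol at a fixed large position $i_0>0$ changed, and put
\[
\Delta=\sum_{i\ge1}\big(\tau(S^{-i}\omega)-\tau(S^{-i}\omega')\big),\qquad
x^*=\Phi_{s+\Delta}\pi(\omega').
\]
The sequences $S^{-i}\omega$ and $S^{-i}\omega'$ differ only at position $i_0+i$.
So the series converges geometrically, and $\Delta$ is continuous in $\omega$ and
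uniformly small for large $i_0$. Flow backwards for the time
$s+\sum_{i=1}^n\tau(S^{-i}\omega)$. This takes $x$ to $\pi(S^{-n}\omega)$ and $x^*$
to $\Phi_{\Delta_n}\pi(S^{-n}\omega')$, where $\Delta_n$ is the tail of the series.
The distance between these points is exponentially small in $n$. As $\tau$ is
bounded above and below, the second inequality follows.

If $x=x^*$, then $\pi(\omega)=\Phi_\Delta\pi(\omega')$. Since $\Delta$ is small,
transversality forces $\Delta=0$ and then $\omega=\omega'$, which is false. Thus
$|x-x^*|$ is a positive continuous function of $(\omega,s)$ on a compact set, and
the first inequality follows.
\end{proof}

We now hide a chain of small perturbations along the orbit, so that each one
determines where the next one lies. Arguments that reveal one hidden link per
round are familiar from parallel optimization \cite{Nemirovski}. Here the chain is
supplied by the dynamics.

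\begin{proof}[Proof of Theorem \ref{T2}(b)]
Fix a multiple $t_0$ of $h$ with $C_0\sum_{i\ge1}e^{-\mu it_0}\le a/4$. Put
$q=\lceil\log_2(12P^2)\rceil$ and $t_i=(m+i)t_0$ for $1\le i\le q$, where the
integer $m\ge1$ is chosen below. Define the integer $\nu$ by $\nu h=t_q$.

For $p\in K$ and $\beta\in\{0,1\}^q$ define full orbits $O_0,\dots,O_q$ in $K$ as
follows. Let $O_0(t)=\Phi_t(p)$. Let $O_i(t_i)$ equal $O_{i-1}(t_i)$ if
$\beta_i=0$, and $O_{i-1}(t_i)^*$ if $\beta_i=1$. Put $p^\beta=O_q(0)$. By Lemma
\ref{L3}, $|O_i(t)-O_{i-1}(t)|\le C_0e^{-\mu(t_i-t)}$ for $t\le t_i$. Hence
\begin{equation}\label{close}
|p^\beta-p|\le(a/4)e^{-\mu mt_0},\qquad|O_q(t_i)-O_i(t_i)|\le a/4 .
\end{equation}
If $\beta$ and $\beta'$ first differ at place $i$, their orbits $O_i$ are at least
$a$ apart at time $t_i$. By (\ref{close}) their orbits $O_q$ are then at least
$a/2$ apart at that time. Gronwall's inequality for the backward flow on $K$ gives
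\begin{equation}\label{far}
|\Phi_{\nu h}(p^\beta)-\Phi_{\nu h}(p^{\beta'})|\ge2\rho,\qquad
\rho:=(a/4)e^{-\Lambda qt_0}.
\end{equation}

Take any $x_0\in K$. Let $Q=\lfloor N/\nu\rfloor$, which we may assume positive.
Put $j_s=(s-1)\nu$ for $1\le s\le Q$, and $p_1=x_0$. For $s<Q$, draw
$\beta^s\in\{0,1\}^q$ uniformly and independently, and put
\[
p_s'=p_s^{\beta^s},\qquad p_{s+1}=\Phi_{\nu h}(p_s').
\]
For $s=Q$ put $t=(N-j_Q)h\ge\nu h$. Let an independent fair coin decide whether
$p_Q'=p_Q$ or $p_Q'=\Phi_{-t}\big((\Phi_tp_Q)^*\big)$. Fix a smooth function $\chi$
with compact support in the open unit ball and $\chi(0)=1$, and define
\[
G_{j_s}(y)=\Phi_h(y)+\chi\Big(\frac{y-p_s}{\rho}\Big)
\big(\Phi_h(p_s')-\Phi_h(p_s)\big),\qquad1\le s\le Q .
\]
All other $G_j$ equal $\Phi_h$. By (\ref{close}) and Lemma \ref{L3}, each
perturbation has $C^k$ norm at most $C(1+\rho^{-k})e^{-\mu mt_0}$. Since
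$\log(1/\rho)=O(q)$, this is at most $\varepsilon$ for some $m=O(q)$. With this
choice the sequence is admissible and $\nu=O(\log P)$. Its orbit has
$x_{j_s}=p_s$. The final point $x_N$ is $\Phi_tp_Q$ or $(\Phi_tp_Q)^*$ according
to the coin, and these two points are at least $a$ apart.

Consider a deterministic method with at most $Q-1$ rounds. In a {\em fictitious}
run, answer round $i$ as if only the first $i$ perturbations were present. The
queries of round $i$ then depend only on $\beta^1,\dots,\beta^{i-1}$, and the
output does not depend on the coin. The real run agrees with the fictitious one
unless, in some round $i$, the fictitious run asks a query $(j_s,y)$ with $s>i$
and $|y-p_s|<\rho$.

Condition on $\beta^1,\dots,\beta^{i-1}$, which fixes the queries of round $i$,
and consider one of them with index $j_s$, $s>i$. Condition further on all choices
before $\beta^{s-1}$. As $s-1\ge i$, the choice $\beta^{s-1}$ is still uniform. By
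(\ref{far}), at most one of its $2^q$ values puts $p_s$ at distance less than
$\rho$ from $y$. So the two runs differ with probability at most
$QP2^{-q}\le1/12$.

The fictitious output is within $\alpha=a/3$ of $x_N$ with probability at most
$1/2$. Hence the real output is within $\alpha$ with probability at most
$7/12<2/3$. Averaging over the internal random choices extends this to randomized
methods, so some admissible sequence defeats the method. At least
$\lfloor N/\nu\rfloor\ge cN/\log P-1$ rounds are therefore necessary.
\end{proof}

Some limits of these results should be stated. They are asymptotic, the constants
are large, and no simulation or new numerical record is reported. The work in
Theorem \ref{T1} is, up to logarithms, that of fast sequential methods; the advance
is in the time. The factor $1/\log T$ relies on handling a word in one step. With
$\ell=1$ and no table, a call takes time $\plog2n$ using bit operations, and the
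same recursion gives time $O(T)$. Theorem \ref{T2}(b) concerns methods that must
also succeed for smooth perturbations. It does not exclude a faster algorithm that
exploits the exact polynomial form of the Lorenz equation, and we leave that
question open.

Thus a reliable chaotic solution can be had for every initial value and every
finite interval, with a proven error bound. It can be computed in asymptotically
fewer consecutive operations than there are time-steps, and the confirmation that
Lorenz feared impractical needs, given a short record, only polylogarithmic
parallel time.

\begin{thebibliography}{99}\small
\bibitem{Lorenz1963} E. N. Lorenz, Deterministic nonperiodic flow,
{\em J. Atmos. Sci.} 20 (1963) 130--141.
\bibitem{Tucker} W. Tucker, A rigorous ODE solver and Smale's 14th problem,
{\em Found. Comput. Math.} 2 (2002) 53--117.
\bibitem{Yao} L.-S. Yao and D. Hughes, Comment on ``Computational periodicity as
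observed in a simple system'', {\em Tellus A} 60 (2008) 803--805.
\bibitem{Lorenz2008} E. N. Lorenz, Reply to comment by L.-S. Yao and D. Hughes,
{\em Tellus A} 60 (2008) 806--807.
\bibitem{Liao2009} S. Liao, On the reliability of computed chaotic solutions of
non-linear differential equations, {\em Tellus A} 61 (2009) 550--564.
\bibitem{Liao2014} S. Liao, A comment on the arguments about the reliability and
convergence of chaotic simulations, arXiv preprint, January 2014.
\bibitem{LiaoWang} S. Liao and P. Wang, On the mathematically reliable long-term
simulation of chaotic solutions of Lorenz equation in the interval [0,10000],
{\em Sci. China Phys. Mech. Astron.} 57 (2014) 330--335.
\bibitem{Hristov} I. Hristov et al., On the efficient parallel computing of long
term reliable trajectories for the Lorenz system, arXiv:2101.06682.
\bibitem{Kehlet} B. Kehlet and A. Logg, Quantifying the computability of the
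Lorenz system, arXiv:1306.2782.
\bibitem{Pouly} A. Pouly and D. S. Gra\c{c}a, Computational complexity of solving
polynomial differential equations over unbounded domains, arXiv:1409.0451.
\bibitem{BrentKung} R. P. Brent and H. T. Kung, Fast algorithms for manipulating
formal power series, {\em J. ACM} 25 (1978) 581--595.
\bibitem{Bostan} A. Bostan, F. Chyzak, F. Ollivier, B. Salvy, \'E. Schost and
A. Sedoglavic, Fast computation of power series solutions of systems of
differential equations, {\em Proc. SODA} (2007) 1012--1021.
\bibitem{Machta} J. Machta, Sampling chaotic trajectories quickly in parallel,
arXiv:nlin/0202056.
\bibitem{Vargas} D. A. Vargas, P. Blonigan, E. C. Cyr, R. D. Falgout,
S. G\"unther and J. B. Schroder, Parallel-in-time relaxation for chaotic systems
with timescale-independent convergence, arXiv:2612.06547.
\bibitem{Gonzalez} X. Gonzalez, L. Kozachkov, D. M. Zoltowski, K. L. Clarkson and
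S. W. Linderman, Predictability enables parallelization of nonlinear state space
models, arXiv:2508.16817.
\bibitem{Lu} Z. Lu et al., Towards a modern theory of time parallelization for
nonlinear ODEs, arXiv:2612.35749.
\bibitem{Kung} H. T. Kung, New algorithms and lower bounds for the parallel
evaluation of certain rational expressions and recurrences, {\em J. ACM} 23 (1976)
252--261.
\bibitem{JaJa} J. J\'aJ\'a, {\em An Introduction to Parallel Algorithms},
Addison-Wesley, 1992.
\bibitem{Schonhage} A. Sch\"onhage, Schnelle Berechnung von
Kettenbruchentwicklungen, {\em Acta Inform.} 1 (1971) 139--144.
\bibitem{Bellen} A. Bellen and M. Zennaro, Parallel algorithms for initial-value
problems for difference and differential equations, {\em J. Comput. Appl. Math.}
25 (1989) 341--350.
\bibitem{Nievergelt} J. Nievergelt, Parallel methods for integrating ordinary
differential equations, {\em Comm. ACM} 7 (1964) 731--733.
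\bibitem{Chor} B. Chor and O. Goldreich, An improved parallel algorithm for
integer GCD, {\em Algorithmica} 5 (1990) 1--10.
\bibitem{SS} A. Sch\"onhage and V. Strassen, Schnelle Multiplikation gro{\ss}er
Zahlen, {\em Computing} 7 (1971) 281--292.
\bibitem{Ladner} R. E. Ladner and M. J. Fischer, Parallel prefix computation,
{\em J. ACM} 27 (1980) 831--838.
\bibitem{APPV} V. Ara\'ujo, M. J. Pacifico, E. R. Pujals and M. Viana,
Singular-hyperbolic attractors are chaotic, {\em Trans. Amer. Math. Soc.} 361
(2009) 2431--2485.
\bibitem{Arbieto} A. Arbieto, C. A. Morales and A. M. L\'opez, Homoclinic classes
for sectional-hyperbolic sets, arXiv:1408.3947.
\bibitem{Katok} A. Katok and B. Hasselblatt, {\em Introduction to the Modern
Theory of Dynamical Systems}, Cambridge University Press, 1995.
\bibitem{Nemirovski} A. Nemirovski, On parallel complexity of nonsmooth convex
optimization, {\em J. Complexity} 10 (1994) 451--463.
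\end{thebibliography}

\end{document}
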